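\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\flag}{Y_\bullet}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title[Well-covered polygons]{An elementary approach to Newton--Okounkov functions and Seshadri constants of well-covered polygons}
\author{Claude}
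\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Haase, K\"uronya and Walter on toric surfaces whose polygon is weakly zonotopally well-covered. The proof shows that the Seshadri constant at a general point, which they proved to be rational, is the lattice width of the polygon.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to derive the main theorem of Haase--K\"uronya--Walter \cite[Theorem~5.10]{HKW} from two observations about Laurent polynomials. In doing so we also find the value of the Seshadri constants in question.

Let $X$ be a smooth projective toric surface and $D$ an ample torus-invariant divisor with polygon $P$. The behavior of $D$ at a fixed point can be read off from $P$. At a general point $R$ it is much harder to understand.

\subsubsection*{Newton--Okounkov Functions}
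Following Boucksom--Chen \cite{BC}, one encodes the orders of vanishing at $R$ in a concave function $\varphi_R$ on $P$. It depends on a torus-invariant flag $\flag\colon X\supseteq Y_1\supseteq Y_2$. To study it, \cite{HKW} choose a primitive lattice vector $v$ and a primitive functional $u\in v^\perp$, and rearrange $P$ into the polygon
\[
T=\bigl\{(a,b) : a\ge 0,\ P\cap(P+av)\neq\emptyset,\ 0\le b\le \width_u\bigl(P\cap(P+av)\bigr)\bigr\}.
\]
They call $P$ \emph{weakly zonotopally well-covered} if each vertex of $T$ is accounted for by a zonotope in $P$ (Definition~\ref{def:covered}). Their theorem says that in this case the integral of $\varphi_R$ can be computed, the Seshadri constant $\varepsilon(X,D;R)$ is rational, and $\varphi_R$ takes its maximum on $\partial P$. We prove it in the following sharper form.

\begin{theorem*}[Well-covered polygons, Theorem~\ref{thm:main}]
Let $P$ be weakly zonotopally well-covered with respect to $(v,u)$, and let $\flag$ be any admissible torus-invariant flag. Then
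\begin{enumerate}
\item $\int_P\varphi_R=\int_T(a+b)\,da\,db$;
\item $\varepsilon(X,D;R)$ is the lattice width of $P$, and hence an integer;
\item $\max_P\varphi_R=\max_T(a+b)$, and this maximum is attained on $\partial P$ if the edge corresponding to $Y_1$ is parallel to $v$.
\end{enumerate}
\end{theorem*}

The condition on the edge in (3) is part of the standing convention \cite[General set-up~4.8]{HKW}, although it is not repeated in their theorem. If that theorem is read with $v$ unrelated to the flag, then its first two assertions still hold, by (1) and (2), but the third is false. Example~\ref{ex:interior} is a counterexample.

We keep two ideas from \cite{HKW}: to use a flag through $R$, and to realize the vertices of $T$ by products of binomials. Their proof first identifies $T$ as a Newton--Okounkov body, by means of variation of Zariski decomposition \cite[Theorem~6.4]{LM}, a toric description of that decomposition, and mixed volumes. This step can be left out. One inclusion is a degree bound for polynomials in one variable, and the products of binomials already give the other. The device of dividing by a binomial and restricting to its zero set is used in \cite[Sections~3--4]{AHKSW} to determine the whole valuation semigroup, and a similar degree bound appears in \cite[Proposition~4.2]{Nag}. From Newton--Okounkov theory we need only that the integral is independent of the flag \cite{BC}, and we include a proof.

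\subsubsection*{Local Positivity}
Irrational Seshadri constants on surfaces have recently been constructed by Laface--Ugaglia \cite{LU26}. On a toric surface, the lattice width is an upper bound for $\varepsilon(X,D;R)$, see Ito \cite{Ito14} and Ambro--Ito \cite{AI}. The bound can be strict \cite{Ito24}, and it is attained for generalized permutohedra \cite{Ito26}.

In \cite{HKW}, rationality of $\varepsilon(X,D;R)$ is deduced from rationality of the integral, through a theorem of K\"uronya--Maclean--Ro\'e \cite{KMR}. Laface--Ugaglia \cite[Theorem~2]{LU21} gave numerical criteria for rationality, and observed that these reprove it in some of the cases treated in \cite{HKW}. Together with Lemma~\ref{lem:lower}, their criteria would give rationality for all weakly zonotopally well-covered polygons. Our proof of (2) needs neither the integral nor a rationality criterion. It uses a single vertex of $T$ and the standard technique of intersecting curves with a very singular divisor (compare \cite[Section~5]{Bau}).

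\subsubsection*{Organization of the Paper}
Section~\ref{sec:background} collects definitions. Section~\ref{sec:functions} contains the two observations. It also treats the other theorem announced in the introduction of \cite{HKW}, on anti-blocking polygons. The main theorem is proved in Section~\ref{sec:seshadri}, and the independence of the flag in the Appendix. No result of \cite{HKW} is used in the proofs.

\section{Background and Notation}\label{sec:background}

The ground field is $\mathbb{C}$.

\subsection{Toric Surfaces}
Our reference is \cite{CLS}. Let $M\cong\Z^2$ be the character lattice of $X$ and $N$ its dual. The space $V_k=H^0(X,\mathcal{O}_X(kD))$ consists of the Laurent polynomials $s=\sum c_m\chi^m$ whose Newton polygon $\NP(s)$ lies in $kP$. Recall that $\NP(fg)=\NP(f)+\NP(g)$. Once a basis of $M$ is chosen, $x,y$ denote the corresponding characters. The general point $R$ lies in the torus, so after a translation $R=(1,1)$.

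\subsection{Newton--Okounkov Bodies and Functions}
Given an admissible flag $\flag$, take local coordinates $z_1,z_2$ at the point $Y_2$ such that $Y_1=\{z_1=0\}$. For $0\ne s\in V_k$, the value $\val(s)\in\Z_{\ge0}^2$ is the lexicographically smallest exponent in the Taylor series of $s$, in a local trivialization. It is additive on products. The closed convex hull of the points $\val(s)/k$ is the Newton--Okounkov body $\Delta_{\flag}(D)$.

The \emph{Newton--Okounkov function} $\varphi_R$ is the least concave upper semicontinuous function on $\Delta_{\flag}(D)$ such that
\begin{equation}\label{eq:phi}
\varphi_R\bigl(\val(s)/k\bigr)\ \ge\ \ord_R(s)/k\qquad\text{for all } k\ge1,\ 0\neq s\in V_k .
\end{equation}
This is the function of \cite[Section~2.4]{HKW}, since the limit taken there is a supremum by superadditivity. Its subgraph $\{(m,h): 0\le h\le\varphi_R(m)\}$ is
\begin{equation}\label{eq:subgraph}
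\widehat\Delta_{\flag}=\overline{\conv}\,\bigl\{\tfrac1k(\val(s),h) : k\ge 1,\ 0\ne s\in V_k,\ 0\le h\le\ord_R(s)\bigr\}.
\end{equation}

\begin{proposition}[{\cite[Corollary~1.13]{BC}}]\label{prop:BC}
The number $\int\varphi_R=\vol\widehat\Delta_{\flag}$ is the same for all admissible flags.
\end{proposition}

The Appendix proves this for the flags that we use.

A torus-invariant flag amounts to an edge of $P$ and one of its endpoints. Let $u_1$ be the primitive inner normal of this edge, and $u_2$ that of the other edge at the endpoint. Order $M_\R$ lexicographically by $(u_1,u_2)$. Up to an affine unimodular change of coordinates, $\Delta_{\flag}(D)=P$ and $\val(s)$ is the smallest exponent of $s$. In particular, $\val(s)$ is a vertex of $\NP(s)$ at which $u_1$ is minimal.

\subsection{Measuring Polygons}
For a polytope $Q\subseteq M_\R$ and $u\in N$, let $\width_u(Q)$ be the length of the interval $u(Q)$. The \emph{lattice width} of $P$ is $\lw(P)=\min_{0\ne u\in N}\width_u(P)$.

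Fix primitive vectors $v\in M$ and $u\in N$ with $u(v)=0$. For $q\in u(P)$ let $\lambda(q)$ be the length of the chord $P\cap\{u=q\}$, measured in multiples of $v$. For $0\le a\le \max\lambda$ put $P_a=P\cap(P+av)$ and $\beta(a)=\width_u(P_a)$. Then
\begin{equation}\label{eq:levels}
u(P_a)=\{q\in u(P):\lambda(q)\ge a\}.
\end{equation}
Thus $\beta$ records the lengths of the vertical chords of the rational convex polygon $\{(a,q):0\le a\le\lambda(q)\}$. Consequently
\[
T=\{(a,b): 0\le a\le\max\lambda,\ 0\le b\le\beta(a)\}
\]
is a rational convex polygon as well.

For $m\in P$, the authors of \cite{HKW} consider
\[
a(m)=\max\{a: m-av\in P\},\qquad P_v(m)=P_{a(m)}\cap\{u\ge u(m)\},
\]
and the map $\Psi(m)=\bigl(a(m),\width_u P_v(m)\bigr)$. By \eqref{eq:levels}, each level $q\in u(P_a)$ contains exactly one point $m$ with $a(m)=a$, and $\Psi(m)=(a,\max u(P_a)-q)$. So $\Psi$ is a bijection from $P$ to $T$.

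\begin{definition}[{\cite[Definition~5.9]{HKW}}]\label{def:covered}
The polygon $P$ is \emph{weakly zonotopally well-covered with respect to $(v,u)$} if, for each vertex $(a,b)=\Psi(m)$ of $T$, the set $P_v(m)$ contains a zonotope
\[
Z=z+\sum\nolimits_i[0,c_i]\,w_i,\qquad w_i\in M\setminus\{\pm v\}\text{ primitive},\quad c_i\ge0,\quad \sum\nolimits_i c_i=b .
\]
\end{definition}

We will only use that $Z\subseteq P_a$. For fixed $w_i$, the conditions on $z$ and the $c_i$ are linear with rational coefficients, so we may take $z$ and the $c_i$ to be rational.

\section{Orders of Vanishing at a General Point}\label{sec:functions}

\subsection{A Flag Through the Point}
Choose a basis of $M$ in which $v=(1,0)$ and $u$ is the second coordinate. Let $\flag'$ be the admissible flag $X\supseteq\overline{\{x=1\}}\supseteq\{R\}$, and let $\val'$ be its valuation. Thus $\val'(s)=(a,b)$ means that $s=(x-1)^ag$ for a Laurent polynomial $g$ such that $g(1,y)$ has a zero of order exactly $b$ at $y=1$.

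\begin{lemma}\label{lem:upper}
If $0\ne s\in V_k$ and $\val'(s)=(a,b)$, then $(a,b)\in kT$ and $\ord_R(s)\le a+b$.
\end{lemma}

\begin{proof}
Write $s=(x-1)^ag$. From $\NP(g)+[0,a]v\subseteq kP$ we get $\NP(g)+av\subseteq kP_{a/k}$. So the exponents of $g(1,y)\neq 0$ lie in an interval of length $k\beta(a/k)$, which forces $b\le k\beta(a/k)$. The second claim holds because $(x-1)^a(y-1)^b$ occurs in the Taylor series of $s$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $(a,b)$ and $Z$ be as in Definition~\ref{def:covered}. For sufficiently divisible $k$, the product
\[
s=\chi^{kz}\,(1-x^{-1})^{ka}\prod\nolimits_i(\chi^{w_i}-1)^{kc_i}
\]
lies in $V_k$ and satisfies
\[
\NP(s)=k\bigl(Z-[0,a]v\bigr),\qquad \val'(s)=k(a,b),\qquad \ord_R(s)=k(a+b).
\]
\end{lemma}

\begin{proof}
All three invariants are additive on products. Each binomial has order $1$ at $R$. We have $\val'(1-x^{-1})=(1,0)$, and $\val'(\chi^{w_i}-1)=(0,1)$ because $u(w_i)\ne0$. Finally, $Z\subseteq P_a$ gives $Z-[0,a]v\subseteq P$.
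\end{proof}

\subsection{Anti-Blocking Polygons}
The next statement is \cite[Theorem~4.5, Corollary~4.7]{HKW}, and the proof is a condensed form of theirs. It is needed only for Example~\ref{ex:interior}.

\begin{proposition}\label{prop:anti}
Let $\flag$ be torus-invariant. Take as origin the vertex opposite to $\flag$, that is, the largest point of $P$ in the order of $\flag$. Take the primitive edge directions at this vertex as a basis of $M$. Then $\varphi_R(p,q)\le p+q$ on $P$, with equality whenever $[0,p]\times[0,q]\subseteq P$. In particular, equality holds on all of $P$ if $P$ is anti-blocking, meaning that it contains this rectangle for every $(p,q)\in P$.
\end{proposition}

\begin{proof}
In these coordinates sections are polynomials, and both basis vectors are negative in the order of $\flag$. If $\val(s)=(i,j)$, then no other monomial of $s$ is divisible by $x^iy^j$. Hence $\partial_x^i\partial_y^js$ is a non-zero constant, and $\ord_R(s)\le i+j$. For a rational rectangle in $P$, the section $(x-1)^{kp}(y-1)^{kq}$ attains this bound. Upper semicontinuity takes care of the other rectangles.
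\end{proof}

\section{Seshadri Constants of Well-Covered Polygons}\label{sec:seshadri}

Recall from \cite[Proposition~5.1.5]{Laz} that
\[
\varepsilon(X,D;R)=\inf_{C}\frac{D\cdot C}{\mult_RC},
\]
where $C$ runs through the irreducible curves containing $R$.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective toric surface, $D$ an ample torus-invariant divisor, $\flag$ an admissible torus-invariant flag, and $R$ a point of the torus. Suppose that $P=\Delta_{\flag}(D)$ is weakly zonotopally well-covered with respect to $(v,u)$. Then
\begin{enumerate}
\item $\displaystyle\int_P\varphi_R=\int_T(a+b)\,da\,db$, a rational number;
\item $\varepsilon(X,D;R)=\lw(P)$;
\item $\max_P\varphi_R=\max_T(a+b)$, and this maximum is attained on $\partial P$ if the edge corresponding to $Y_1$ is parallel to $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Consider the rational polytope $\{(a,b,h):(a,b)\in T,\ 0\le h\le a+b\}$. By \eqref{eq:subgraph} and Lemma~\ref{lem:upper}, it contains the convex set $\widehat\Delta_{\flag'}$. By Lemma~\ref{lem:lower}, its vertices lie in $\widehat\Delta_{\flag'}$. So the two sets coincide, and Proposition~\ref{prop:BC} gives the formula.

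\smallskip
(2) For primitive $w\in M$ let $C_w$ be the closure of $\{\chi^w=1\}$. This curve is smooth at $R$, and it is parametrized by the one-parameter subgroup of a primitive $u'\in w^\perp$. The sections $\chi^m$, $m\in P\cap M$, generate $\mathcal{O}_X(D)$ and pull back to $t^{u'(m)}$. Hence $D\cdot C_w=\width_{u'}(P)$, and the least of these numbers is $\lw(P)$.

Now apply Lemma~\ref{lem:lower} to the vertex $(0,\width_u(P))$ of $T$. It yields a divisor $F\in|kD|$ of multiplicity $k\width_u(P)$ at $R$, whose components through $R$ are all of the form $C_w$. If $C\ni R$ is an irreducible curve not of this form, then
\[
k\,D\cdot C=F\cdot C\ \ge\ \mult_RF\cdot\mult_RC\ \ge\ k\lw(P)\mult_RC .
\]
Therefore $\varepsilon(X,D;R)=\lw(P)$.

\smallskip
(3) Let $(a,b)$ be a vertex of $T$ with $a+b$ maximal, so that $b=\beta(a)$. Take $Z$ and $s$ as in Lemma~\ref{lem:lower}. By Lemma~\ref{lem:upper}, the constant $a+b$ satisfies the inequalities \eqref{eq:phi}, so it bounds $\varphi_R$ from above. This value is attained at $m=\val(s)/k$, which is a vertex of $Q=Z-[0,a]v\subseteq P$.

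Each $u(w_i)$ is a non-zero integer, so $\width_u(Z)\ge\sum c_i=\width_u(P_a)$. As $Z\subseteq P_a$, we obtain $u(Q)=u(Z)=u(P_a)$. Suppose that the edge of $Y_1$ is parallel to $v$. Then $m$ minimizes $u$ or $-u$ on $Q$, so $q=u(m)$ is an endpoint of the interval \eqref{eq:levels}. If $q$ is an endpoint of $u(P)$, then $m\in\partial P$. Otherwise $\lambda(q)=a$ by continuity. The face $Q\cap\{u=q\}$ has length at least $a$, so it is an entire chord of $P$. Its endpoint $m$ again lies on $\partial P$.
\end{proof}

\begin{example}
For the $16$-gon of \cite[Example~5.7]{HKW}, the vertices of $T$ are $(0,0)$, $(0,9)$, $(1,9)$, $(5,7)$, $(7,5)$, $(9,1)$ and $(9,0)$. Part (1) returns the value $1295/3$ found there. The polygon has $\width_u(P)=9$ and contains a translate of $[0,9]v$, so part (2) gives $\varepsilon(X,D;R)=9$.
\end{example}

The next example shows that the condition on $Y_1$ in part (3) cannot be omitted.

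\begin{example}\label{ex:interior}
Let $P$ be the convex hull of the squares $[0,4]^2$, $[1,5]^2$, $[3,6]^2$ and $[6,7]^2$. Its vertices are
\[
(0,0),\ (4,0),\ (5,1),\ (6,3),\ (7,6),\ (7,7),\ (6,7),\ (3,6),\ (1,5),\ (0,4).
\]
Consecutive primitive edge directions have determinant $1$, so $X$ is smooth. For $v=(1,1)$ and $u=(1,-1)$, the function $\lambda$ interpolates the values $\lambda(0)=7$, $\lambda(\pm1)=6$, $\lambda(\pm3)=3$, $\lambda(\pm4)=1$. Hence $T$ has the vertices
\[
(0,8),\ (1,8),\ (3,6),\ (6,2),\ (7,0),\ (0,0).
\]
At the first four we have $P_v(m)=P_a$, and the four squares serve as zonotopes. At the last two a point suffices. So $P$ is weakly zonotopally well-covered, and $\max\varphi_R=9$.

Write $(p,q)$ for the coordinates, and take the flag given by the edge $p=7$ and the vertex $(7,7)$. Then $\val(s)$ is the lexicographically largest exponent of $s$. Let $0\neq s\in V_k$, and put $(i,j)=\val(s)$ and $d=\max\{0,\ord_R(s)-7k\}$. Since $P\subseteq[0,7]^2$, Lemma~\ref{lem:upper} for the two coordinate directions shows that $(x-1)^d(y-1)^d$ divides $s$. Therefore $(i,j-d)$ and $(i-d,j)$ lie in $\NP(s)\subseteq kP$. The inequalities $3p-q\le15$ and $3q-p\le15$ hold on $P$, so $d\le 15k-3i+j$ and $d\le15k+i-3j$. Together with Proposition~\ref{prop:anti}, this gives
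\[
\varphi_R(p,q)\le\min\{p+q,\ 22-3p+q,\ 22+p-3q\}.
\]
The right-hand side is at least $9$ only on the triangle with vertices $(\frac{11}2,\frac72)$, $(\frac72,\frac{11}2)$ and $(\frac{13}2,\frac{13}2)$. This triangle lies in the interior of $P$. Thus $\varphi_R$ does not attain its maximum on $\partial P$.
\end{example}

\section{Appendix}

We prove Proposition~\ref{prop:BC} for the torus-invariant flags and $\flag'$, by the rounding argument familiar from Khovanskii \cite{Kho}. Let $\val$ be one of these valuations, with its values in $\Z^2_{\ge0}$ as originally defined. The set $\widehat\Delta$ in \eqref{eq:subgraph} is compact by Lemma~\ref{lem:upper}. Put
\[
S_k=\{(\val(s),h)\in\Z^3: 0\ne s\in V_k,\ 0\le h\le\ord_R(s)\},
\]
so that $S_k+S_l\subseteq S_{k+l}$. By Gaussian elimination, $\val$ takes exactly $\dim W$ values on the non-zero elements of a subspace $W\subseteq V_k$. Hence
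\[
\#S_k=\sum_{h\ge0}\dim\{s\in V_k:\ord_R(s)\ge h\}
\]
does not depend on the flag. It suffices to show that $\#S_k/k^3\to\vol\widehat\Delta$. The inclusion $S_k\subseteq k\widehat\Delta$ gives the upper bound.

For the lower bound, let $K$ be the convex hull of finitely many points $\gamma_i/k_i$ with $\gamma_i\in S_{k_i}$, and let $n$ be the largest coordinate of $\sum\gamma_i$. There is a $c$ such that
\begin{equation}\label{eq:box}
\{0,\dots,n\}^2\times\{0\}\subseteq S_l\qquad\text{for all } l\ge c .
\end{equation}
For an invariant flag, monomials show this, because in the coordinates of the flag $P$ contains the standard triangle. For $\flag'$, multiply $(x-1)^a(y-1)^b$ by a monomial that moves its Newton polygon into $lP$.

Write a lattice point $\gamma\in kK$ as $\sum r_i\gamma_i$ with real $r_i\ge0$ and $\sum r_ik_i=k$. Then $\gamma'=\sum\lfloor r_i\rfloor\gamma_i$ lies in $S_{k'}$ for some $k'\le k$, and $\gamma-\gamma'=(e_1,e_2,e_3)$ lies in $\{0,\dots,n\}^3$. By \eqref{eq:box} we have $\gamma'+(e_1,e_2,0)\in S_{k+c}$. Lowering the last coordinate, we find $\gamma-(0,0,n)\in S_{k+c}$, except for the $O(k^2)$ points $\gamma$ whose last coordinate is less than $n$. Thus $\liminf\#S_k/k^3\ge\vol K$. Since $\vol K$ can be made arbitrarily close to $\vol\widehat\Delta$, the proof is complete. \qed

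\begin{thebibliography}{AHKSW24}

\bibitem[AHKSW24]{AHKSW} K.~Altmann, C.~Haase, A.~K\"uronya, K.~Schaller and L.~Walter, \emph{On the finite generation of valuation semigroups on toric surfaces}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024), Article 6.

\bibitem[AI20]{AI} F.~Ambro and A.~Ito, \emph{Successive minima of line bundles}, Adv. Math. \textbf{365} (2020), arXiv:1901.09341.

\bibitem[Bau99]{Bau} Th.~Bauer, \emph{Seshadri constants on algebraic surfaces}, Math. Ann. \textbf{313} (1999), 547--583.

\bibitem[BC11]{BC} S.~Boucksom and H.~Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. \textbf{147} (2011), 1205--1229.

\bibitem[CLS11]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[HKW20]{HKW} C.~Haase, A.~K\"uronya and L.~Walter, \emph{Toric Newton--Okounkov functions with an application to the rationality of certain Seshadri constants on surfaces}, arXiv:2008.04018.

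\bibitem[Ito14]{Ito14} A.~Ito, \emph{Seshadri constants via toric degenerations}, J. Reine Angew. Math. \textbf{695} (2014), 151--174.

\bibitem[Ito24]{Ito24} A.~Ito, \emph{A note on Seshadri constants, Gromov widths of toric surfaces and lattice widths of polygons}, arXiv:2404.06026.

\bibitem[Ito26]{Ito26} A.~Ito, \emph{Seshadri constants and Gromov widths of toric varieties associated with generalized permutohedra}, arXiv:2606.06816.

\bibitem[Kho92]{Kho} A.~G.~Khovanskii, \emph{Newton polyhedron, Hilbert polynomial, and sums of finite sets}, Funct. Anal. Appl. \textbf{26} (1992), 276--281.

\bibitem[KMR19]{KMR} A.~K\"uronya, C.~Maclean and J.~Ro\'e, \emph{Concave transforms of filtrations and rationality of Seshadri constants}, arXiv:1901.00384.

\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LM09]{LM} R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 783--835.

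\bibitem[LU21]{LU21} A.~Laface and L.~Ugaglia, \emph{On intrinsic negative curves}, arXiv:2102.09034.

\bibitem[LU26]{LU26} A.~Laface and L.~Ugaglia, \emph{Irrational Seshadri constants from dihedral orbits}, arXiv:2609.26521.

\bibitem[Pre26]{Nag} \emph{Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies}, preprint, arXiv:2612.12634.

\end{thebibliography}

\end{document}
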